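\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Single-centre localization at the spectral divergence of the sparse Barrat--M\'ezard trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a network of connectivity $c$, the spectral density of the Barrat--M\'ezard trap model diverges at $\lambda=-1/c$ when the temperature $T$ is low. Tapias and Sollich have argued, from numerics and an effective model, that the associated relaxation modes are shared among several distant saddle--minimum pairs and have multifractal exponents that freeze at $q=2T$. We analyse these modes in the full model, on finite random regular graphs with $N$ nodes and any $c\ge3$, and prove that localization is stronger than this below some $T_0(c)>0$. Each mode near $-1/c$ converges to the relaxation mode of a single pair, the eigenvalues have Poisson statistics on the scale $N^{-1/(2T)}$, and the exponents freeze at a value of $q$ strictly below $2T$. The proposed multifractal spectrum therefore fails at low temperature. The proof combines the zero-temperature limit of the cavity equations with a resolvent bound that holds in the presence of loops.
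\end{abstract}

\maketitle

\section{Introduction}

Trap models describe glassy relaxation as a random walk among the minima of an energy landscape. Their master operators are random matrices in which the disorder of each node enters several entries at once. This makes them a natural setting for localization phenomena beyond those of the Anderson model.

The Barrat--M\'ezard (BM) model~\cite{BM} was formulated on sparse networks in Ref.~\cite{TPS}, where its spectral density was found to diverge at multiples of $-1/c$. The local density of states at these points was studied in Ref.~\cite{TS22}. Tapias and Sollich~\cite{TS25} then turned to the individual modes at $\lambda=-1/c$ for $T<1/2$. They traced these modes to deep saddle--minimum pairs and described them by an effective model in which all pairs are coupled through a single node. The outcome was a piecewise linear multifractal spectrum together with ``statistical localization''~\cite{TS23}, meaning that a mode has several centres that are far apart on the network. Their evidence is numerical and heuristic.

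Related behaviour is known elsewhere. Eigenvectors with several resonant centres were established on the complete graph in Ref.~\cite{ASW}, and the same piecewise linear spectrum has recently been obtained for a chiral hopping model~\cite{VKLA}. Rigorous results on random regular graphs include Poisson statistics~\cite{Geis} and a mobility edge for eigenvectors averaged over a spectral window~\cite{LL}. Both concern the Anderson model, whose disorder is diagonal and acts monotonically on the eigenvalues. Neither property holds for the BM model.

In this work we determine the individual modes near $-1/c$ at low temperature, rigorously and for the full model. We confirm the role of saddle--minimum pairs identified in Ref.~\cite{TS25}, but find that each mode occupies only one of them. After stating the result in Sec.~\ref{sec:result}, we show that solutions of the eigenvalue equation decay rapidly on a tree (Sec.~\ref{sec:cavity}) and bound the resolvent of the finite network (Sec.~\ref{sec:resolvent}). Together these give an effective model with controlled errors (Sec.~\ref{sec:effective}).

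\section{Sparse Barrat--M\'ezard trap model}
\label{sec:model}

The network is a uniformly random simple $c$-regular graph on $N$ nodes, with $c\ge3$ fixed and $K=c-1$. The trap depths $E_i$ are independent with density $\ee^{-E}$ on $E>0$. In terms of the Boltzmann weights $w_i=\ee^{\beta E_i}\ge1$, where $\beta=1/T$, the rate from $i$ to a neighbour $j$ is
\begin{equation}
M_{ji}=\frac1c\,\frac{w_j}{w_i+w_j},
\end{equation}
and $M_{ii}=-\sum_{j\ne i}M_{ji}$. With $W=\mathrm{diag}(w_i)$, the symmetrized master operator is $M^s=W^{-1/2}MW^{1/2}$.

We take $T\le1$ throughout. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$ at fixed $T$. Constants $C$ depend only on $c$, while constants implied by $O(\cdot)$ may also depend on $T$. Angular brackets denote disorder averages.

\subsection{Pair modes}

For an edge $e=(i,j)$ let $b_e=\delta_i-\delta_j$ and $\kappa_e=w_iw_j/(w_i+w_j)$, and put $L=\sum_e\kappa_eb_eb_e\T$. Then
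\begin{equation}
H\equiv-cM^s=W^{-1/2}LW^{-1/2}=\sum_eu_eu_e\T=UU\T,\qquad u_e=\kappa_e^{1/2}W^{-1/2}b_e ,
\end{equation}
where $U$ has columns $u_e$. Call the shallower end of $e$ $s$ and the deeper end $m$. With $\Delta E=E_m-E_s$, we have up to a sign
\begin{equation}
u_e=\frac{\delta_s-\sqrt v\,\delta_m}{\sqrt{1+v}},\qquad v=\ee^{-\beta\Delta E}.
\label{pairmode}
\end{equation}
This is the relaxation mode of an isolated pair. Since it is a unit vector supported on $e$, we have $0\le H\le c$.

We write the eigenvalues of $H$ as $1+z$, so that $z=-c(\lambda+1/c)$. The modes of interest are the leading eigenvectors of
\begin{equation}
G=(H-1)^{-1}=W^{1/2}gW^{1/2},\qquad g=(L-W)^{-1}.
\end{equation}

\subsection{Cavity equations at $\lambda=-1/c$}

Given a function $f$ on the nodes, define on each edge $V_e=(w_if_i+w_jf_j)/(w_i+w_j)$. The current from $i$ to $j$ is
\begin{equation}
\kappa_e(f_i-f_j)=w_i(f_i-V_e)=w_j(V_e-f_j),
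\label{current}
\end{equation}
and $(Lf)_i$ is the total current leaving $i$.

On a rooted tree, let a node of weight $w$ receive real fields $R_1,\dots,R_K$ from its children and send to its parent
\begin{equation}
R=w\,\frac{S-1}{S},\qquad S=\sum_{k=1}^K\sigma_k,\qquad\sigma_k=\frac{R_k}{w+R_k}.
\label{cavity}
\end{equation}
These are the cavity equations of Ref.~\cite{TPS} in different variables. Label each edge by its child node, and for each child $k$ of a node $i$ set
\begin{equation}
V_k=(1-\sigma_k)f_i,\qquad f_k=V_k/S_k ,
\label{solution}
\end{equation}
where $S_k$ is the value of $S$ at $k$. Then $w_i(f_i-V_k)=R_kV_k=w_k(V_k-f_k)$, in agreement with~\eqref{current}. Node $k$ receives the current $w_k(S_k-1)f_k$ and passes on $w_kS_kf_k$, so $(Lf-Wf)_k=0$. From the edge above a node to the edge leading to its first child, the quantity $RV^2$ is multiplied by
\begin{equation}
D=\frac{\sigma_1(1-\sigma_1)}{S(S-1)}.
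\label{Ddef}
\end{equation}

\subsection{Averaging over one trap depth}

The density of $\ln w$ is at most one. Hence, for any complex $\zeta$,
\begin{equation}
\Pr\big(|w-\zeta|\le\epsilon(w+|\zeta|)\big)\le5\epsilon .
\label{root}
\end{equation}
A polynomial $\sum_ja_jw^j$ with leading coefficient $a_*$ and roots $\zeta_l$ obeys $|a_j|w^j\le|a_*|\prod_l(w+|\zeta_l|)$. Applying~\eqref{root} to each root gives, for a nonzero polynomial of degree at most $d$ and for a ratio $\varphi$ of two such polynomials,
\begin{align}
\Pr\Big(\Big|\sum_ja_jw^j\Big|\le\epsilon\max_j|a_j|w^j\Big)&\le5d\,\epsilon^{1/d},\label{poly}\\
\Pr\big(|w\varphi'(w)|>x|\varphi(w)|\big)&\le20d^2/x .\label{logder}
\end{align}
The same bounds hold with $1/w$ in place of $w$. The use of such estimates for non-monotone disorder follows Refs.~\cite{Bourgain,ESS}.

\section{Wavefunction statistics}
\label{sec:result}

For a normalized eigenvector $\psi$ let $I_q=\sum_i|\psi_i|^{2q}\sim N^{-\tau(q)}$, and let $x^{\rm typ}$ be the geometric mean of $N\psi_i^2$ over the nodes. The prediction of Ref.~\cite{TS25} for $T<1/2$ is
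\begin{equation}
\tau(q)=\min\Big(\frac q{2T}-1,\,0\Big),\qquad x^{\rm typ}\sim N^{1-1/(2T)}.
\label{prediction}
\end{equation}

Our result involves a stationary distribution $\mu$ of the recursion~\eqref{cavity}, constructed in App.~\ref{app:stationary}. Let $\Sigma_s$ and $\Sigma_m$ each be a sum of $K$ samples from $\mu$, and let $\Delta E$ be exponential with unit mean, all independent. With $v$ as in~\eqref{pairmode}, define
\begin{equation}
Y=\frac{\Sigma_s+v^2\Sigma_m}{1+v},\qquad t=N^{1/(2T)}.
\label{Ydef}
\end{equation}

\medskip\noindent
\textbf{Main result.} \emph{For every $c\ge3$ there are $T_0>0$ and $\gamma>0$, depending only on $c$, such that the following holds for each $T<T_0$, with $q^*=2T/(1+\gamma)$.}

\emph{(i) W.h.p., the window $|z|\le t^{\gamma-1}$ contains of order $N^\gamma$ eigenvalues, all simple. Each has its own saddle--minimum pair $e=(s,m)$, and its eigenvector satisfies, with a suitable choice of sign,}
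\begin{equation}
\|\psi-u_e\|\le N^{-\gamma/T},\qquad\sum_{i\ne s,m}|\psi_i|^{2q^*}\le N^{-\gamma/2}.
\label{main}
\end{equation}

\emph{(ii) The points $(tz,\Delta E)$ of these modes converge in distribution to a Poisson process. Its mean number of points with $0<\pm tz<x$ and $\Delta E$ in a set $I$ is}
\begin{equation}
\frac c2\,x^{2T}\big\langle|Y|^{-2T}\,\bm1\{\pm Y>0,\ \Delta E\in I\}\big\rangle .
\label{intensity}
\end{equation}
\emph{For $I=(0,\infty)$ this is finite and positive for both signs.}
\medskip

The bounds~\eqref{main} give, w.h.p.\ and for every mode in the window,
\begin{equation}
I_q=\frac{1+v^q}{(1+v)^q}+o(1)\quad(q\ge q^*),\qquad I_q\le3N^{1-q/q^*}\quad(0<q<q^*).
\label{moments}
\end{equation}
The second statement follows from $I_{q^*}\le3$ by H\"older's inequality. Jensen's inequality likewise gives
\begin{equation}
x^{\rm typ}\le N(I_{q^*}/N)^{1/q^*}=O\big(N^{1-(1+\gamma)/(2T)}\big).
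\label{typical}
\end{equation}
Thus the plateau $\tau(q)=0$ in~\eqref{prediction} is correct, but it extends at least down to $q^*<2T$. The prediction for $\tau(q)$ fails at every $0<q<2T$, as does the one for $x^{\rm typ}$.

For the $k$th mode closest to $-1/c$, with $k$ fixed, we also obtain the limiting distribution of $I_q$ for every $q\ge q^*$. By~\eqref{intensity} it is given by~\eqref{moments}, with the exponential distribution of $\Delta E$ reweighted by $|Y|^{-2T}$.

\section{Low-temperature cavity analysis}
\label{sec:cavity}

We first show that the solutions~\eqref{solution} decay away from the root. The argument is a stability analysis in the spirit of Ref.~\cite{AAT}, expressed through fractional moments~\cite{AM}.

\subsection{Zero-temperature recursion}
\label{sec:zeroT}

Consider a node of depth $E$, put $r_k=T\ln|R_k|$, and let $n$ be the number of $r_k$ that exceed $E$. At low $T$ each $\sigma_k$ is close to $0$ or $1$. If there are no cancellations, $|S-n|$ is of order
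\begin{equation}
\omega=\max_k\omega_k,\qquad\omega_k=\ee^{-\beta|r_k-E|}.
\end{equation}
This suggests $|R|\approx\ee^{\beta\hat r}$ and $|D|\approx\ee^{-\beta\hat d}$, where
\begin{equation}
\hat r=\max\big(2E-r_{(1)},\,\min(E,r_{(2)})\big),\qquad\hat d=|r_1-E|-|\hat r-E| ,
\label{trop}
\end{equation}
and $r_{(1)}\ge r_{(2)}$ are the two largest inputs. Explicitly, $\hat r-E$ equals $\min_k|r_k-E|$ for $n=0$, minus this value for $n=1$, and zero for $n\ge2$. In particular $\hat d\ge0$. For now we take~\eqref{trop} as a definition. It is a max-type recursion of the kind surveyed in Ref.~\cite{AB}.

Let $\cT$ be the set of distributions on $[0,\infty)$ that are stationary under~\eqref{trop}. Fix one, with distribution function $F$ and tail $\bar F=1-F$. All constants below are uniform over $\cT$.

For $x\ge0$ we have $\hat r>x$ exactly when $E>\vartheta(x)$, where $\vartheta(x)=x$ if $r_{(2)}>x$ and $\vartheta(x)=(x+r_{(1)})/2$ otherwise. So $\bar F(x)=\langle\ee^{-\vartheta(x)}\rangle$. The function $\vartheta(x)-x/2$ is nondecreasing, and $\vartheta(x)\le x$ unless exactly one input exceeds $x$. Writing $P_j=\binom Kj\bar F(x)^jF(x)^{K-j}$ and using $P_1\le1/2$, we obtain for $y\ge0$
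\begin{equation}
\bar F(x+y)\le\ee^{-y/2}\bar F(x),\qquad\bar F(x)\ge\ee^{-x}(1-P_1)\ge\tfrac12\ee^{-x}.
\label{tails}
\end{equation}

The output $\hat r$ equals $E$, or $2E-r_{(1)}$, or else it copies the input $r_{(2)}$. The weight for copying a value $x$ is
\begin{equation}
\pi(x)=K(K-1)F(x)^{K-2}\Pr(E>x,\ r_1>2E-x).
\label{pidef}
\end{equation}
We claim that $\pi(x)\le\theta$ for some $\theta=\theta(c)<1$. For $x<0$ we have $\pi(x)\le\pi(0)$, so take $x\ge0$. The probability in~\eqref{pidef} is $\ee^{-x}\int_0^\infty\ee^{-y}\bar F(x+2y)\,dy$, which is at most $\ee^{-x}\bar F(x)/2$. By~\eqref{tails}, $\pi\le P_2/(1-P_1)$. For $K\ge3$ this is a continuous function of $\bar F\in[0,1]$, and it is less than one because $P_0+P_K>0$. For $K=2$ we use instead $\pi(x)\le\pi(0)=2\Pr(\hat r>2E')$, with $E'$ an independent depth. Since $\hat r\le2E-\min(E,r_1)$,
\[
\pi(0)\le1-2\bar F(1)\Pr(E>1,\ 0<E-E'<\tfrac12),
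\]
and~\eqref{tails} completes the proof of the claim.

The three possible outputs now give $\Pr(r\in I)\le2|I|+\theta\Pr(r\in I)$ for any Borel set $I$. So $F$ has a density $\varrho\le2/(1-\theta)$, and ties have probability zero. Stationarity reads, for $x\ge0$,
\begin{equation}
\varrho(x)=(\mathcal K\varrho)(x)+\ee^{-x}\Pr(r_{(2)}>x),
\label{density}
\end{equation}
where
\begin{equation}
(\mathcal K\phi)(x)=\pi(x)\phi(x)+\frac K2\int_0^\infty\ee^{-(x+y)/2}F(\min(x,y))^{K-1}\phi(y)\,dy .
\end{equation}
The integral term arises because an input $y$ is mapped to $x=2E-y$ precisely when all other inputs lie below $\min(x,y)$. Solving~\eqref{density} for $\varrho(x)$ shows that $\varrho$ can be taken continuous on $[0,\infty)$ and vanishing at infinity.

Now fix $r_1=x\in\mathbb R$. Up to a null event, $\hat d=0$ exactly when this input is copied or mapped to $2E-x$. The kernel of $\mathcal K$ is symmetric, so
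\begin{equation}
K\big\langle\phi(\hat r)\,\bm1\{\hat d=0\}\big\rangle=(\mathcal K\phi)(x).
\end{equation}
The stationary density can therefore serve as a test function. Take $\phi(x)=\varrho(\max(x,0))+\epsilon_0$. For $x\ge0$, Eqs.~\eqref{tails} and~\eqref{density} give
\[
\phi-\mathcal K\phi\ge\tfrac14\ee^{-3x}+\epsilon_0\big(1-\theta-K\ee^{-x/2}\big).
\]
This is at least $\epsilon_0(1-\theta)/2$ for all $x\ge0$ if $\epsilon_0=\epsilon_0(c)>0$ is small. The same lower bound holds for $x<0$, where $\mathcal K\phi=\pi\phi$.

When $\hat d>0$, it equals one of $|x-E|$, $|x-r_k|$ or $|x+r_k-2E|$ with $k\ge2$. Each of these has a bounded density, so $\langle\ee^{-p\hat d}\bm1\{\hat d>0\}\rangle\le C/p$. Since $\epsilon_0\le\phi\le C$, there are $p$ and $\theta_1<1$, depending only on $c$, such that
\begin{equation}
K\big\langle\ee^{-p\hat d}\phi(\hat r)\big\rangle\le\theta_1\phi(r_1)\qquad\text{for every fixed }r_1\in\mathbb R .
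\label{contract0}
\end{equation}

\subsection{Decay at positive temperature}

The fields $R_k$ have either sign, so at $T>0$ cancellations in $S$ must be controlled. Put $|x|_+=\max(1,|x|)$ and, for a distribution $\mu$ on $\mathbb R$,
\begin{equation}
\cC_\mu(\epsilon)=\sup_{x\in\mathbb R}\mu\{R:|R-x|<\epsilon|x|_+\}.
\end{equation}
Let $\cS$ be the set of $\mu$ with $\cC_\mu(\epsilon)\le A\epsilon^a$ for all $\epsilon>0$. The constants $0<a\le1$ and $A$ are chosen in App.~\ref{app:stationary} and depend only on $c$. We use two facts proved in the appendices.

First, fix $R_1\ne0$ and draw $R_2,\dots,R_K$ from any $\mu\in\cS$. Then (App.~\ref{app:cancel})
\begin{equation}
\big|T\ln|R|-\hat r\big|\le T\Xi,\qquad|D|\le\ee^{\Xi-\beta\hat d},\qquad\Pr(\Xi>x)\le C\ee^{-x/C},
\label{approx}
\end{equation}
for a random variable $\Xi\ge0$, uniformly in $T$, $\mu$ and $R_1$.

Second, for all small $T$ the recursion~\eqref{cavity} has a stationary distribution $\mu\in\cS$ (App.~\ref{app:stationary}). It satisfies
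\begin{equation}
\Pr(T\ln|R|>x)\le C\ee^{-x/4}.
\label{uppertail}
\end{equation}
The distributions of $T\ln|R|$ are tight as $T\to0$, and all their limit points lie in $\cT$.

Set $\theta_2=(1+\theta_1)/2$. We deduce that for every small $T$ there is a function $\epsilon_0\le\phi\le C$ with
\begin{equation}
K\big\langle|D|^{pT}\phi(T\ln|R|)\big\rangle\le\theta_2\,\phi(T\ln|R_1|)\qquad\text{for every fixed }R_1\ne0 .
\label{contract}
\end{equation}
Suppose this failed along a sequence $T\to0$. Pass to a subsequence along which $T\ln|R|$ converges in distribution to an element of $\cT$, and take the corresponding $\phi$ from~\eqref{contract0}. This $\phi$ is bounded and uniformly continuous. Both $\hat r$ and $\hat d$ are Lipschitz in $r_2,\dots,r_K$, uniformly in $r_1$ and $E$. By~\eqref{approx}, the left side of~\eqref{contract} then exceeds that of~\eqref{contract0} by at most $o(1)$, uniformly in $R_1$. This is a contradiction.

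Now assign independent fields from $\mu$ to the leaves of a finite $K$-ary tree with root $o$, so that every field has distribution $\mu$. For a node $i$ in generation $j$, condition on $R_i$ and iterate~\eqref{contract} along the path to $o$. This gives
\[
\big\langle|V_i^2/(R_oV_o^2)|^{pT}\big\rangle\le C(\theta_2/K)^j\big\langle|R|^{-pT}\big\rangle .
\]
The last average is at most $C$ when $pT\le a/2$. Equation~\eqref{solution} also implies $Kf_i=\sum_{e\ni i}V_e$. For every generation $j$ above the leaves we conclude that
\begin{equation}
\sum_{i\text{ in generation }j}\Big\langle\Big|\frac{f_i^2}{R_oV_o^2}\Big|^{pT}\Big\rangle\le C\theta_2^{\,j}.
\label{decay}
\end{equation}
Because the moment is of order $T$, this corresponds to a decay rate of order $1/T$ per generation.

\section{Resolvent of the finite network}
\label{sec:resolvent}

To use~\eqref{decay} on a graph with loops we must exclude extremely sharp resonances. We show that for any $\delta>0$ and all sufficiently small $T$, w.h.p.\ $g$ exists and
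\begin{equation}
\|g\|\le N^{\delta/T}.
\label{apriori}
\end{equation}
The idea is that a sharper resonance would have to be insensitive to all trap depths, to first and to second order, and that these two requirements are incompatible. We assume $\delta/T>32$.

\subsection{Constraints on a resonant mode}

Fix a transcendental number $\nu\in(1,1+\ee^{-N})$. The rational function $\det(L-\nu W)$ is nonzero when all $w_i=1$, so $g_\nu=(L-\nu W)^{-1}$ exists almost surely. W.h.p.\ $\|W\|\le N^{2/T}$, and so it suffices to prove $\|g_\nu\|\le N^{\delta/T}/2$.

Let $B$ be the matrix with columns $b_e$ and rows $B_i$, let $\kappa=\mathrm{diag}(\kappa_e)$, and let $\Pi_i$ project onto the edges at $i$. Define
\begin{equation}
Q=\kappa^{-1}-B\T(\nu W)^{-1}B=\sum_iQ_i,\qquad Q_i=w_i^{-1}\big(\Pi_i-\nu^{-1}B_i\T B_i\big).
\end{equation}
With $\Gamma=Q^{-1}$ and $P=B\Gamma B\T$, the Woodbury identity gives
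\begin{equation}
g_\nu=-(\nu W)^{-1}-(\nu W)^{-1}P(\nu W)^{-1}.
\label{woodbury}
\end{equation}
For $\partial_i=-w_i\,\partial/\partial w_i$ we have
\begin{equation}
\partial_i\Gamma=-\Gamma Q_i\Gamma,\qquad
\partial_j\partial_i\Gamma=\Gamma(Q_i\Gamma Q_j+Q_j\Gamma Q_i-\delta_{ij}Q_i)\Gamma .
\label{derivs}
\end{equation}
Since $Q_i$ has rank at most $c$, the entries of $P$ and $\partial_iP$ are rational functions of degree at most $C$ in each weight. Apply~\eqref{logder} with $x=N^5$ and take a union bound over the $O(N^4)$ choices of indices. W.h.p., for all $i,j,k,l$,
\begin{equation}
|\partial_iP_{kl}|\le N^5|P_{kl}|,\qquad|\partial_j\partial_iP_{kl}|\le N^{10}|P_{kl}|.
\label{Pbounds}
\end{equation}

Suppose that $g_\nu f=\Lambda f$ with $\|f\|=1$ and $|\Lambda|=\|g_\nu\|>N^{\delta/T}/2$. Put $J=\kappa B\T f$ and $y=B\T(\nu W)^{-1}f$. Then $QJ=-y/\Lambda$, that is, $\Gamma y=-\Lambda J$. By~\eqref{woodbury}, $|P_{kl}|\le2|\Lambda|\nu^2w_kw_l$. Evaluating~\eqref{derivs} between $y\T$ and $y$ and using~\eqref{Pbounds} therefore gives
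\begin{equation}
|J\T Q_iJ|\le\frac{2N^6}{|\Lambda|},\qquad|(Q_iJ)\T\Gamma(Q_jJ)|\le\frac{2N^{11}}{|\Lambda|}\le\varepsilon\equiv N^{12-\delta/T}.
\label{isotropic}
\end{equation}
By~\eqref{current}, $B_{ie}J_e=w_i(f_i-V_e)$ for $e\ni i$. Also $B_iJ=\nu w_if_i+f_i/\Lambda$. Inserting these into $Q_iJ$ and into $w_i^{-1}J\T Q_iJ$ yields
\begin{gather}
(Q_iJ)_e=-B_{ie}\big(V_e+O(1/|\Lambda|)\big),\label{QJ}\\
\Big|\sum_{e\ni i}(f_i-V_e)^2-f_i^2\Big|\le\varepsilon\quad\text{for all }i.\label{local}
\end{gather}

The constraint~\eqref{local} allows $|f|$ to drop sharply along at most one edge out of each node. In App.~\ref{app:spread} we show that, w.h.p.\ and for small $T$, any unit vector obeying~\eqref{local} is spread over most of the network:
\begin{equation}
|f_i|\ge f_*\equiv N^{-\delta/(4T)}\quad\text{on at least }(1-\alpha_0)N\text{ nodes},\qquad\alpha_0=\frac1{4c(c+1)}.
\label{spread}
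\end{equation}
Each of these nodes also has at least two edges with $|V_e|\ge f_*/4$.

\subsection{Counting negative eigenvalues}

We have $\kappa^{1/2}Q\kappa^{1/2}=1-U\T U/\nu$. So $Q$ has as many negative eigenvalues as $H$ has eigenvalues above $\nu$. Consider the nodes that are deeper than all their neighbours by at least $\ln c$. A given node has this property with probability $4\alpha_0$, and w.h.p.\ at least $3\alpha_0N$ nodes do. They are pairwise non-adjacent and have $H_{ii}<1$. By the min--max principle, $Q$ has at most $(1-3\alpha_0)N$ negative eigenvalues.

Next keep only the edges with $|V_e|\ge f_*/4$. A component of the resulting graph either contains one of the at most $\alpha_0N$ nodes not covered by~\eqref{spread}, or has minimum degree at least two and contains a cycle. W.h.p.\ there are only $o(N)$ disjoint cycles (App.~\ref{app:spread}). The vectors $\zeta\in\mathbb R^N$ that sum to zero on every component thus form a space of dimension at least $(1-2\alpha_0)N$.

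Comparing dimensions, this space contains a unit vector $\zeta$ for which $\xi=\sum_i\zeta_iQ_iJ$ is orthogonal to the negative eigenspace of $Q$. Since $Q\le\kappa^{-1}\le2$, it follows that $\xi\T\Gamma\xi\ge\|\xi\|^2/2$.

Some node has $|\zeta_i|\ge N^{-1/2}$, and $\zeta$ changes sign in its component. Hence some retained edge has $|b_e\T\zeta|\ge N^{-3/2}$. By~\eqref{QJ}, $\xi_e=-V_e\,b_e\T\zeta+O(1/|\Lambda|)$, so $\|\xi\|\ge f_*N^{-3/2}/5$. Together with~\eqref{isotropic} this gives
\[
\frac{f_*^2}{50N^3}\le\xi\T\Gamma\xi\le N\varepsilon .
\]
For $\delta/T>32$ this is false at large $N$, which proves~\eqref{apriori}.

\section{Effective model}
\label{sec:effective}

We now show that $G$ is dominated by a few large contributions, as happens for heavy-tailed random matrices~\cite{Sosh}. To evaluate them we construct trial vectors on tree-like neighbourhoods, a strategy also used for Erd\H{o}s--R\'enyi graphs~\cite{ADK}.

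Let $\ell=\lfloor\ln N/(100\ln c)\rfloor$. Choose $0<\gamma\le10^{-3}$ so small that
\begin{equation}
N^{(150p+20)\gamma}\,\theta_2^{\,\ell}\to0 .
\label{gamma}
\end{equation}
This choice depends only on $c$. Put $h=t^\gamma$, so that $h^{2T}=N^\gamma$. Take $T_0$ so small that for $T<T_0$ the results of Sec.~\ref{sec:cavity} hold, $2T<a$, $h^a\ge N$, and~\eqref{apriori} applies with $\delta=\gamma/2$. Then $N\le h$, and w.h.p.\ $\|g\|\le h$.

Call a node deep if $w_i>t/h^{20}$, and an edge deep if both its ends are. First and second moment estimates, with~\eqref{subgraph} for the cycles, show that w.h.p.:
\begin{itemize}
\item there are $(c/2+o(1))N^{20\gamma}$ deep edges, and every edge has $\kappa_e\le th$;
\item the ball of radius $5\ell$ around each deep edge is a tree with $O(N^{1/20})$ nodes;
\item all other nodes in these balls have $E_i\le\frac1{10}\ln N$.
\end{itemize}
For example, the expected number of violations of the last item is $O(N^{20\gamma+1/20-1/10})$. Each deep edge $e=(s,m)$ is therefore a saddle--minimum pair.

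Condition on the graph and on the set of deep nodes. The other depths in the balls are then conditioned not to be deep. Removing this condition changes their joint distribution by $o(1)$ in total variation, so we may treat them as independent exponentials.

Each deep edge has $2K$ outer neighbours $o$, which we regard as roots of trees. We assign auxiliary independent fields from $\mu$ to generation $2\ell+1$ of these trees and run~\eqref{cavity} towards the pair. The $R_o$ are then independent samples from $\mu$, independent also of the depths in the pairs. Set
\begin{equation}
f_s=\frac1{w_s(1-S_s)},\qquad f_m=-\frac1{w_m(1-S_m)},
\end{equation}
and extend $f$ into the trees by~\eqref{solution}. On the pair and in generations below $2\ell$ we have $(L-W)f=z_eb_e$, where
\begin{equation}
z_e=\kappa_e(f_s-f_m)-1=\kappa_e\sum_{i=s,m}\frac{S_i}{w_i(1-S_i)} .
\label{ze}
\end{equation}

For a given deep edge, each of the following fails with probability $o(N^{-20\gamma})$. W.h.p.\ they hold for all deep edges at once.
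\begin{enumerate}
\item[(a)] $|R_o|\le h^{200}$ for all outer neighbours, by~\eqref{uppertail}. In particular $S_s$, $S_m$ and the $\sigma_o$ are $o(1)$, and $|V_o|\le4/\kappa_e$.
\item[(b)] $f_i^2\le h^{-300}|R_o|V_o^2$ in generations $\ell,\dots,2\ell$, by~\eqref{decay}, \eqref{gamma} and Markov's inequality. With (a) this gives $|f_i|\le4h^{-50}/\kappa_e$ there.
\item[(c)] Every outward path meets a node with $E_i\le10\ln c$ in generations $\ell+1,\dots,2\ell$. The failure probability is $O(c^{2\ell}c^{-10\ell})=O(N^{-0.08})$.
\item[(d)] $\kappa_e|z_e|\ge1/h$. For a neighbour $o$ of $s$, Eq.~\eqref{ze} gives $\kappa_e\,\partial z_e/\partial R_o\ge1/8$ throughout the range (a). So the probability that (a) holds and (d) fails is at most $\cC_\mu(C/h)=O(1/N)$.
\end{enumerate}

On each outward path, set $f$ to zero from the first node provided by (c) onwards. Extend it by zero to the whole network and call the result $f^e$. The edges along which we have cut have conductances at most $c^{10/T}$, so by (b)
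\[
\|(L-W)f^e-z_eb_e\|\le h^{-49}/\kappa_e .
\]
Applying $g$ and using (d) gives
\begin{equation}
\|gb_e-f^e/z_e\|\le h^{-47}.
\label{column}
\end{equation}

Now consider the matrix $X=U\T GU$. Its entries satisfy
\begin{equation}
X_{ee'}=\sqrt{\kappa_e\kappa_{e'}}\;b_e\T gb_{e'},\qquad|X_{ee'}|\le2h\sqrt{\kappa_e\kappa_{e'}} .
\label{Xbound}
\end{equation}
If one of the two edges is not deep, this is $O(th^{-17/2})$. If both are deep, Eq.~\eqref{column} gives $X_{ee'}=\delta_{ee'}(1+1/z_e)+O(th^{-46})$. Finally, $UXU\T=HGH=G+H+1$ and there are $O(h)$ edges. In operator norm we obtain
\begin{equation}
G=\sum_{e\ \rm deep}\frac{u_eu_e\T}{z_e}+O(th^{-7}).
\label{effective}
\end{equation}
The $u_e$ in this sum are orthonormal, so the effective model consists of uncoupled pairs.

\subsection{Eigenvalue statistics}

Expanding~\eqref{ze} with the help of (a) gives
\begin{equation}
z_e=Y_e/w_s+O(h^{440}/t^2).
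\label{shift}
\end{equation}
Here $Y_e$ is given by~\eqref{Ydef}, with $\Sigma_i$ the sum of the fields entering $i$. By (d), $|z_e|\ge1/(th^2)$, so the relative error in~\eqref{shift} is $o(1/h)$.

Different deep edges are independent and identically distributed. For each, the excess of $E_s$ over the threshold is exponential with rate two and independent of $(Y_e,\Delta E)$. Thus $\ln|Y_e/w_s|$ has density at most $2T$. W.h.p.\ no two of these $O(N^{20\gamma})$ numbers lie within $2/h$ of each other. Every $1/z_e$ of modulus at least $t/(2h)$ is then separated by at least $t/(4h^2)$ from the rest of the spectrum of the sum in~\eqref{effective}.

Weyl's inequality and the standard perturbation bound for an isolated eigenvector now apply. Every eigenvalue with $|z|\le h/t$ is simple and corresponds to its own deep edge, with
\begin{equation}
z/z_e=1+O(h^{-6}),\qquad\|\psi-u_e\|=O(h^{-5}).
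\label{match}
\end{equation}
Conversely, every deep edge with $|z_e|\le h/(2t)$ produces such an eigenvalue. Since $h^{-2}=N^{-\gamma/T}$, this proves the first bound in~\eqref{main}.

For a single deep edge,
\[
\Pr\big(0<\pm tY_e/w_s<x,\ \Delta E\in I\big)=\Big\langle\min\big(1,N^{-20\gamma}|x/Y|^{2T}\big)\,\bm1\{\pm Y>0,\ \Delta E\in I\}\Big\rangle .
\]
Multiplied by the number of deep edges, this converges to~\eqref{intensity}. The limit is finite because $\Pr(|Y|<\epsilon)\le\cC_\mu(2\epsilon)$ and $2T<a$. The Poisson limit theorem for independent points gives the convergence in (ii). Taking $x$ of order $h$ shows that the window contains of order $h^{2T}=N^\gamma$ eigenvalues.

Both signs of $Y$ occur. Indeed, if all inputs in~\eqref{cavity} have the same sign and $w$ is large, then $R$ has the opposite sign. So $\mu$ gives positive weight to both half-lines.

\subsection{Eigenvector statistics}

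It remains to bound the small entries of $\psi$. Let $e_0$ be its pair, and put $\bar\kappa_i=\max_{e\ni i}\kappa_e$. From $HGH=UXU\T$ we have
\begin{equation}
\psi=\frac z{(1+z)^2}\,UXU\T\psi,\qquad
|\psi_i|\le\frac{2h}t\sum_{e\ni i}\sum_{e'}|X_{ee'}|\,|u_{e'}\T\psi| .
\end{equation}
For $e'\ne e_0$ we have $|u_{e'}\T u_{e_0}|^2\le N^{1/(10T)}h^{20}/t$, so~\eqref{match} gives $|u_{e'}\T\psi|=O(h^{-5})$. By~\eqref{Xbound}, all these terms together contribute $O(h^{-3/2}\sqrt{\bar\kappa_i/t})$ to $|\psi_i|$.

If $i$ lies outside the ball of radius $5\ell$ around $e_0$, then $b_e\T f^{e_0}=0$ for $e\ni i$. By~\eqref{column} the term $e'=e_0$ is smaller still, and so
\begin{equation}
\psi_i^2\le\frac{\bar\kappa_i}{th^2}.
\label{far}
\end{equation}
Since $\Pr(\bar\kappa_i>x)\le cx^{-2T}$ and $q^*<2T$, the average $\langle\bar\kappa_i^{q^*}\rangle$ is finite. The sum over $i$ of the $q^*$th power of the right side of~\eqref{far} thus has mean $O(N^{-\gamma/(1+\gamma)})$. W.h.p.\ it is below $N^{-\gamma/2}/2$. This bound does not depend on the mode.

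For $i\notin e_0$ inside the ball, we use~\eqref{Xbound} also for $e'=e_0$. With $\bar\kappa_i\le N^{1/(10T)}$ this gives $\psi_i^2=O(h^5\bar\kappa_i/t)\le N^{-1/(3T)}$. As $q^*\ge T$, these nodes contribute $O(N^{1/20-1/3})$ to the sum in~\eqref{main}. This completes the proof of the main result.

\section{Discussion}

We have determined the relaxation modes of the sparse BM model near $\lambda=-1/c$ at low temperature. Several features of the effective model of Ref.~\cite{TS25} survive: the modes live on deep saddle--minimum pairs, they have the internal structure~\eqref{pairmode}, and their eigenvalue shifts are Arrhenius factors. Setting all incoming fields to one in~\eqref{shift} reproduces the shift found there. The true fields have both signs, so eigenvalues accumulate on both sides of $-1/c$.

What fails is the replacement of the rest of the network by one node. That node transmits amplitude equally well between all pairs, whereas at low $T$ the actual network damps it as in~\eqref{decay}. The damping produces the factor $h^{-2}$ in~\eqref{far}. This factor removes all secondary centres and moves the freezing point below $2T$.

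The result has limits. The temperature $T_0$ comes from a compactness argument and we have no numerical value for it. We therefore make no claim about the temperatures simulated in Ref.~\cite{TS25}. If statistical localization holds there for $N\to\infty$, our result implies a transition to single-centre localization at a positive temperature. For $q<q^*$ we have only an inequality for $\tau(q)$. All statements concern typical samples, and not disorder averages of $I_q$.

It would be interesting to locate this transition and to find the exact freezing point. We expect both to be governed by the leading eigenvalue of the transfer operator in~\eqref{contract}, regarded as a function of the order of the moment.

\appendix

\section{Cancellations in the cavity equations}
\label{app:cancel}

We prove~\eqref{approx}. Let $Z=\max_k\max(w,|R_k|)/|w+R_k|$. By~\eqref{root}, $\Pr(Z>x)\le5K/x$. From the definitions,
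\begin{equation}
|S-n|\le KZ\omega,\qquad|\sigma_1(1-\sigma_1)|\le Z^2\omega_1 .
\label{upperS}
\end{equation}
The complementary bound that we need is
\begin{equation}
\Pr(|S-j|<\epsilon\omega)\le C\epsilon^{a/2},\qquad j=0,1 .
\label{lowerS}
\end{equation}

Regard $\sigma_k$ and $\omega_k$ as functions $\sigma(x)=x/(1+x)$ and $\omega(x)=\min(|x|,1/|x|)$ of $x=R_k/w$. Suppose that $x$ and $x'$ both satisfy $|\sigma(\cdot)-y|\le\epsilon\,\omega(\cdot)$ for the same $y$. Since $\omega(x)(1+|x|)\le2\min(1,|x|)$,
\[
|x-x'|\le\epsilon\,[\omega(x)+\omega(x')](1+|x|)(1+|x'|)\le8\epsilon\max(|x|,|x'|).
\]
For small $\epsilon$, such a condition confines $R_k/w$ to an interval of relative width $C\epsilon$. Its probability is at most $C\epsilon^a$ when we average over $R_k$ drawn from $\mu\in\cS$, and at most $C\epsilon$ when we average over $w$.

Now let $|S-j|<\epsilon\omega$ with $\epsilon$ small. If $\omega_k\ge\sqrt\epsilon\,\omega$ for some $k\ge2$, then $|S-j|<\sqrt\epsilon\,\omega_k$, and we average over $R_k$. Otherwise $\omega=\omega_1$, and each $\sigma_k$ with $k\ge2$ is within $2\sqrt\epsilon\,\omega_1$ of $0$ or $1$. Then $\sigma_1$ is within $2K\sqrt\epsilon\,\omega_1$ of one of $K$ fixed integers, and we average over $w$. This proves~\eqref{lowerS}.

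Let $Z'$ be the largest of $1$, $KZ$, $\omega/|S|$ and $\omega/|S-1|$, so that $\Pr(Z'>x)\le Cx^{-a/2}$. Take $j\in\{0,1\}$. If $j=n$, then $|S-j|/\omega$ lies between $1/Z'$ and $Z'$. If $j\ne n$, then
\[
K+Z'\ge|S-j|\ge\max(\omega/Z',\,1-Z'\omega)\ge1/(2Z'^2).
\]
Inserting these bounds and~\eqref{upperS} into~\eqref{cavity} and~\eqref{Ddef} gives~\eqref{approx}, with $\Xi=C(1+\ln Z')$.

\section{Stationary distribution of the cavity fields}
\label{app:stationary}

Let $\Phi\mu$ be the distribution of $R$ in~\eqref{cavity} when the inputs are drawn from a distribution $\mu$ without atoms. In analogy with~\eqref{pidef}, define
\[
\pi_\mu=K(K-1)\sup_{x\ge0}\Pr(r_1\le x+\eta)^{K-2}\Pr(E\ge x,\ r_1>2E-x).
\]
The elements of $\cT$ have uniformly bounded densities. So we can fix $\eta=\eta(c)>0$ such that $\pi_\mu\le\theta'\equiv(1+\theta)/2$ whenever the distribution of $r_1=T\ln|R_1|$ is within L\'evy distance $\eta$ of $\cT$.

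\subsection{Propagation of regularity}

We show that, for a constant $C_1\ge1$ depending only on $c$ and for all $\epsilon\le1/2$,
\begin{equation}
\cC_{\Phi\mu}(\epsilon)\le C_1\epsilon^{1/c}+\pi_\mu\,\cC_\mu(C_1\epsilon)+K^2\cC_\mu(C_1\ee^{-\beta\eta}\epsilon).
\label{regular}
\end{equation}
Fix $x$, and put $y_0=-x/w$ and $y_k=R_k/w$. Let $e_j$ be the elementary symmetric polynomials of $y_1,\dots,y_K$, and $\hat e_j$ those of $y_0,\dots,y_K$. With $\mathcal D=\sum_jje_j$, Eq.~\eqref{cavity} becomes
\[
R\mathcal D/w=\sum_j(j-1)e_j,\qquad(R-x)\mathcal D/w=\sum_j(j-1)\hat e_j .
\]
The last sum is a polynomial in $1/w$ of degree at most $c$. Its largest term has modulus at least $\mathcal M=\max_{j\ne1}|\hat e_j|\ge1$. Consider the event $|R-x|<\epsilon|x|_+$. By~\eqref{poly}, the part of this event on which
\begin{equation}
|x|_+|\mathcal D|\le Cw\mathcal M
\label{nondeg}
\end{equation}
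has probability at most $C_1\epsilon^{1/c}$. With $\epsilon_1=1/(100K)$, condition~\eqref{nondeg} holds in three cases.

\emph{Case 1.} It is not true that one of $|y_0|,\dots,|y_K|$ exceeds $1/\epsilon_1$ while all the others are below $\epsilon_1$. The ratio $\mathcal M/\prod_{k\ge0}|y_k|_+$ extends continuously to $(\mathbb R\cup\{\infty\})^c$. It vanishes only where one $y_k$ is infinite and the rest are zero, because only there is the normalized polynomial $\prod_k(1+y_k\zeta)/|y_k|_+$ a multiple of $\zeta$. By compactness the ratio is bounded below in the present case. Now use $|\mathcal D|\le C\prod_{k\ge1}|y_k|_+$ and $|x|_+/w\le|y_0|_+$.

\emph{Case 2.} The single large entry is $y_0$. Then $|x|>1$ and $|R|\ge|x|/2$, so $|\mathcal D|\le Cw/|x|$.

\emph{Case 3.} The single large entry is an input, say $y_1$, and $|x|_+|R_1|\le w^2/\epsilon_1$. Here we use $|\mathcal D|\le C|y_1|$.

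In the remaining case, after relabelling,
\[
|R_1|>w/\epsilon_1,\qquad|x|_+|R_1|>w^2/\epsilon_1,\qquad|x|<\epsilon_1w,\qquad|R_k|\le|R_2|<\epsilon_1w\quad(k\ge2).
\]
Then $|S-1|\le2(w/|R_1|+\sum_{k\ge2}|R_k|/w)\le1/50$. It follows that $|R|\le3\epsilon_1|x|_++3K|R_2|$, and hence $|R_2|_+\ge|x|_+/(7K)$. Moreover $\partial R/\partial R_2=(1-\sigma_2)^2/S^2\ge1/2$ on the whole interval $|R_2|<\epsilon_1w$.

Given all other variables, $R_2$ is thus confined to an interval of length $4\epsilon|x|_+$, and this has probability at most $\cC_\mu(C_1\epsilon)$. If some $k\ge3$ has $|R_k|>\ee^{\beta\eta}|x|_+$, the bound improves to $\cC_\mu(C_1\ee^{-\beta\eta}\epsilon)$, because $|R_2|\ge|R_k|$. Otherwise, with $x'=T\ln|x|_+$, the other variables satisfy $E\ge x'$, $r_1>2E-x'$ and $r_k\le x'+\eta$ for $k\ge3$. Summing over the $K(K-1)$ labellings gives~\eqref{regular}.

\subsection{Fixed point}

Choose $0<a\le1/c$ with $\theta'C_1^a<1$. For small $T$, the factor $(\theta'+K^2\ee^{-a\beta\eta})C_1^a$ is bounded away from one. By~\eqref{regular} there is then $A=A(c)\ge8$ such that $\mu\in\cS$ and $\pi_\mu\le\theta'$ imply $\Phi\mu\in\cS$.

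To remove the condition on $\pi_\mu$ we introduce a cutoff. Let $\Psi\mu$ be the distribution of $|R|_+$ times an independent uniform variable on $[1,2]$, with $R$ drawn from $\Phi\mu$. It satisfies $\cC_{\Psi\mu}(\epsilon)\le8\epsilon$ and so lies in $\cS$. Let $\chi(\mu)\in[0,1]$ be a continuous function of the L\'evy distance from the distribution of $T\ln|R_1|$ to $\cT$. We take it equal to one at distances up to $\eta/2$ and zero from $\eta$ onwards (or if $\cT$ is empty). Then
\begin{equation}
\mu\mapsto\chi(\mu)\,\Phi\mu+(1-\chi(\mu))\,\Psi\mu
\label{cutoff}
\end{equation}
maps the closed convex set $\cS$ into itself. It is weakly continuous, because~\eqref{cavity} is almost surely continuous.

We have $\hat r\le2E+\max(0,-r_1)$, and $\Pr(r_1<-x)\le A\ee^{-a\beta x}$ for $\mu\in\cS$. With~\eqref{approx}, this shows that for small $T$ every image under~\eqref{cutoff} obeys~\eqref{uppertail}. The image is therefore tight, and the Schauder--Tychonoff theorem gives a fixed point $\mu_T\in\cS$.

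The same two tail bounds show that the distributions of $T\ln|R|$ under $\mu_T$ are tight as $T\to0$, with limit points supported on $[0,\infty)$. By~\eqref{approx}, both $\Phi$ and $\Psi$ act on such a limit as the recursion~\eqref{trop}. Every limit point thus lies in $\cT$. Hence $\chi(\mu_T)=1$ for all small $T$, and $\mu=\mu_T$ is stationary under~\eqref{cavity}.

\section{Spreading of a resonant mode}
\label{app:spread}

We prove~\eqref{spread} using three standard facts about random $c$-regular graphs with $c\ge3$.
\begin{enumerate}
\item[(G1)] For every $\epsilon>0$ there is $\alpha>0$ such that w.h.p.\ every set $\cA$ of at most $\alpha N$ nodes spans at most $(1+\epsilon)|\cA|$ edges~\cite{HLW}.
\item[(G2)] W.h.p.\ every set $\cA$ has at least $\min(|\cA|,N-|\cA|)/C$ outside neighbours~\cite{Boll88}.
\item[(G3)] In the configuration model~\cite{Boll80} the graph is simple with probability bounded below. Hence, for $k\le\sqrt N$,
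\begin{equation}
\Pr(k\text{ specified edges are present})\le C(c/N)^k .
\label{subgraph}
\end{equation}
\end{enumerate}
By~\eqref{subgraph} the expected number of cycles of length $k\le\sqrt N$ is at most $Cc^k$. In particular, w.h.p.\ any family of disjoint cycles has $o(N)$ members.

Call a set $\Delta$-good if at least half of its nodes have no neighbour deeper than $\Delta$. A given set of size $k$ fails to be $\Delta$-good with probability at most $2^{ck}\ee^{-\Delta k/(2c)}$. At most $(\ee c)^k$ connected sets of size $k$ contain a given node. A union bound gives a constant $\Delta_0(c)$ such that w.h.p.\ every connected set of size at least $\ln N$ is $\Delta_0$-good. By the cycle count, the expected number of connected sets of size $k<\ln N$ that contain a cycle is at most $C^k$. W.h.p.\ all such sets are $(\ln\ln N)$-good.

Now let the unit vector $f$ obey~\eqref{local}, and note that $\sqrt\varepsilon=o(f_*)$. At a node with $|f_i|\ge f_*$, at most one edge can have $|f_i-V_e|>\frac34|f_i|$. Call the other edges open from $i$. There are at least two, and each has $|V_e|\ge|f_i|/4$. At the other end $j$ of any edge, Eq.~\eqref{local} gives $|f_j-V_e|\le|f_j|+\sqrt\varepsilon$. Therefore
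\begin{equation}
|f_j|\ge|f_i|/9\qquad\text{along an open edge}.
\label{cheap}
\end{equation}
On any edge $|f_i-f_j|=(1+w_j/w_i)|f_j-V_e|$, and so
\begin{equation}
|f_j|\ge|f_i|/(4w_j)\qquad\text{provided the right side is at least }f_* .
\label{costly}
\end{equation}

We grow a connected set $\cA$, starting from a node with $|f_i|\ge N^{-1/2}$. An \emph{open step} adds the ends of all edges that are open from nodes of $\cA$. It lowers $\min_\cA|f|$ by at most a factor $9$. A \emph{$\Delta$-step} adds all neighbours of depth at most $\Delta$, and costs at most a factor $4\ee^{\beta\Delta}$. We check at the end that the minimum stays above $f_*$.

First make $\lceil\ln N\rceil$ open steps. Either $|\cA|\ge\ln N$, or the growth has stopped. In the second case $\cA$ has minimum degree at least two and contains a cycle. From now on $\cA$ is therefore $\Delta$-good, with $\Delta=\ln\ln N$ while $|\cA|<\ln N$ and $\Delta=\Delta_0$ afterwards.

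Next fix an integer $\Omega\ge3$ with $\Delta_0/\ln\Omega\le\delta/8$, and take $\alpha$ from (G1) with $\epsilon=1/(9\Omega)$. Let a round consist of one $\Delta$-step followed by $4c\Omega$ open steps. We claim that a round multiplies $|\cA|$ by more than $\Omega$ as long as $\Omega|\cA|\le\alpha N$.

Suppose not, and let $\cA$ be the set at the start of the round. Then some open step adds at most $|\cA|/(4c)$ nodes. Let $\cA'$ be the set just before that step, so that at most $|\cA|/4$ open edges leave $\cA'$. Every node of $\cA'$ has at least two open edges, and at least half of the nodes of $\cA$ have all their $c\ge3$ neighbours in $\cA'$. The degrees within $\cA'$ thus sum to at least $2|\cA'|+|\cA|/4$. So $\cA'$ spans at least $(1+1/(8\Omega))|\cA'|$ edges, which contradicts (G1).

After at most $\ln N/\ln\Omega$ rounds we have $|\cA|>\alpha N/\Omega$. Only $O(\ln\ln N)$ of these rounds use $\Delta=\ln\ln N$. W.h.p.\ the fraction of nodes deeper than a constant $\Delta_1$ is at most $2\ee^{-\Delta_1}$. For $\Delta_1$ large, (G2) shows that a bounded number of $\Delta_1$-steps then gives $|\cA|\ge(1-\alpha_0)N$.

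Collecting the factors from~\eqref{cheap} and~\eqref{costly}, at every stage
\[
\min_\cA|f|\ge N^{-C_\Omega-\delta/(8T)-o(1)},
\]
where $C_\Omega$ depends only on $c$ and $\Omega$. This exceeds $f_*$ once $T<\delta/(8C_\Omega)$, which justifies each step and proves~\eqref{spread}.

\end{document}
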